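\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bU}{\mathbf U}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bF}{\mathbf F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
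\numberwithin{equation}{section}

\begin{document}

\title{Hopf Bifurcation of a Compressible, Viscous Fluid\\ from an Arbitrary Steady Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Hopf bifurcation theorem for the barotropic compressible Navier-Stokes equations in a bounded region of dimension two or three, with rigid no-slip walls. If a simple, nonresonant pair of eigenvalues crosses the imaginary axis along a smooth family of steady flows, then a connected branch of time-periodic solutions appears. No symmetry is assumed, and the Mach and Reynolds numbers are arbitrary. The classical theorems do not apply, because the convection of the pressure loses a derivative. Moreover, the steady flow may stretch the fluid faster than viscosity relaxes its pressure, so that the pressure cannot be expected to be differentiable. We place the whole convective term in the principal operator and work with pressures of small fractional smoothness. The main step is an $L^q$ estimate for a transport equation with a nonlocal term generated by the walls, which we obtain from a symbol computation on the boundary. In the final section we show that, when the stretching rate is below an explicit threshold and the crossing is transversal, the periodic solutions are strong, locally unique, and lie on a single curve.
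\end{abstract}

\section{Introduction}

A fluid driven by steady forces often begins to oscillate when the driving is increased. Wavy vortices between rotating cylinders and waves in a channel are familiar examples. The mathematical description is Hopf bifurcation: two complex conjugate eigenvalues of the linearized equations cross the imaginary axis, and periodic solutions of the nonlinear equations emerge. For \emph{incompressible} fluids this implication was proved in the early 1970s \cite{iudovich,iooss,js}. For a \emph{compressible} fluid in more than one dimension it has, to our knowledge, been established only where a symmetry turns the oscillation into a traveling wave (see Section \ref{review}). In this work we prove it for an arbitrary smooth steady flow in a bounded region with rigid walls.

There are three difficulties. The first is that the equation for the pressure perturbation $p$ contains the quadratic term $\bu\cdot\nabla p$ and has no diffusion. This term is not controlled by the linearized operator, so the implicit function theorem is unavailable. We start from the idea used by Avalos, Geredeli and Webster \cite{agw} to generate a semigroup for a flow-plate system linearized about a general ambient field $\bU$. They regard $\bU\cdot\nabla p$ as a principal term, solve the transport equation for the pressure (which needs no boundary condition, $\bU$ being tangential), and insert the result into the equation for the velocity. We do the same on a space of periodic functions, with the \emph{unknown total velocity} as the ambient field.

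The second difficulty is that the transport equation in \cite{agw} carries a large resolvent parameter, whereas a bifurcation takes place on the imaginary axis. What replaces that parameter is the viscous relaxation of the pressure, at a rate $\kappa$ equal to the bulk modulus divided by the longitudinal viscosity. Relaxation competes with stretching: if $\Lambda$ is the largest Lyapunov exponent of the steady flow, then the transport estimate for $\beta$ derivatives of the pressure requires $\beta\Lambda<\kappa$. In general we must therefore take $\beta$ small. To keep the density bounded, we then have to use $W^{\beta,q}$ with $q$ large, where energy methods are of no help.

The third difficulty comes from the no-slip condition. It adds to the pressure equation a nonlocal term of order zero, which is neither compact nor small in $L^q$. We show that this term acts through pseudodifferential operators on the wall, and that its $n$th iterate is, up to a lower order remainder, of size $n^{N}(\mu/(\mu+\nu))^n$. Here $\mu$ and $\nu$ are the shear and longitudinal viscosities and $N$ is fixed. The ratio is less than one whatever the flow may be.

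The paper is organized as follows. Section \ref{model} describes the model, and Section \ref{results} states the two theorems. Section \ref{review} compares them with earlier work and records the origin of the tools. Section \ref{proof} proves the bifurcation theorem, and Section \ref{unique} treats uniqueness. The Appendix contains the lemma on the transport equation.

\subsection{Notation}

We write $\T=\R/2\pi\mathbb Z$ for the time circle and $L^q(E)$ for $L^q(\T;E)$. The Sobolev-Slobodeckij spaces on the fluid domain $\cO$ are $W^{\beta,q}$; for $0<\beta<1$ they are the real interpolation spaces $(L^q,W^{1,q})_{\beta,q}$. The dual of $W^{1,q'}(\cO)$ is $W_*^{-1,q}$, and $B^s_q$ is the Besov space $B^s_{q,q}(\partial\cO)$. We set
\[
\cW_q=W^{1,q}(\T;L^q)\cap L^q(W^{2,q}\cap W^{1,q}_0).
\]
The $L^2(\cO)$ inner product $(\cdot,\cdot)$ is linear in its first argument, and $\Psi^*g=g\circ\Psi$. We fix $\fd\in C^\infty(\overline\cO)$, positive in $\cO$ and equal to the distance to $\partial\cO$ near $\partial\cO$.

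\section{PDE Model}\label{model}

Let $d\in\{2,3\}$, and let $\cO$ be a bounded, connected open set with smooth, nonempty boundary. It may lie in $\R^d$, or in the product of a Euclidean space and a flat torus, so that periodic channels and the periodic gap between two cylinders are included. For a real parameter $\alpha$ near zero we consider
\begin{equation}\label{ns}
\left\{\begin{array}{l}
\rho_t+\dv(\rho\bv)=0\ \text{ in }\cO\times\R,\\
\rho(\bv_t+\bv\cdot\nabla\bv)+A\bv+\nabla\Pi=\rho\,\bff_\alpha(x)\ \text{ in }\cO\times\R,\\
\rho=\varrho_\alpha(\Pi)\ \text{ in }\cO\times\R,\qquad \bv=\bU_\alpha(x)\ \text{ on }\partial\cO\times\R .
\end{array}\right.
\end{equation}
Here $\rho$, $\bv$ and $\Pi$ are the density, velocity and pressure, and
\[
A=-\mu\Delta-(\nu-\mu)\nabla\dv,\qquad \mu>0,\quad\nu>0 .
\]
The equation of state $\varrho_\alpha$ is smooth in $(\alpha,\Pi)$, with $\varrho_\alpha>0$ and $\varrho_\alpha'>0$ on an open interval of pressures. Its bulk modulus is $\mathsf b_\alpha=\varrho_\alpha/\varrho_\alpha'$. We make two standing assumptions.
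\begin{enumerate}
\item[(S.i)] There is a family $(\Pi,\bv)=(P_\alpha,\bU_\alpha)$ of steady solutions. The functions $P_\alpha$, $\bU_\alpha$, $\bff_\alpha$ are smooth in $(\alpha,x)$ up to the boundary, and $P_\alpha(\overline\cO)$ lies in the above interval.
\item[(S.ii)] The field $\bU_\alpha$ is tangent to $\partial\cO$, and its flow on $\partial\cO$ consists of isometries.
\end{enumerate}
Assumption (S.ii) holds if each wall is at rest, or slides or rotates rigidly along itself. We usually drop the index $\alpha$, and we put
\[
r=\varrho(P),\qquad b=\mathsf b(P),\qquad M=\int_\cO r\,dx,\qquad m(p)=\int_\cO \frac{r}{b}\,p\,dx .
\]
Thus $\dv(r\bU)=0$, or equivalently $\bU\cdot\nabla P+b\dv\bU=0$. With $\Pi=P+p$ and $\bv=\bU+\bu$, the linearization of \eqref{ns} is $y_t=\cA_\alpha y$, where $y=(p,\bu)$ and
\begin{equation}\label{A}
\cA_\alpha\begin{bmatrix}p\\ \bu\end{bmatrix}
=-\begin{bmatrix}
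b\,\bU\cdot\nabla(p/b)+b\dv\bu+\bu\cdot\nabla P\\
r^{-1}(A\bu+\nabla p)+\bU\cdot\nabla\bu+\bu\cdot\nabla\bU+(p/b)(\bU\cdot\nabla\bU-\bff)
\end{bmatrix}.
\end{equation}

Two rates are attached to the steady flow at $\alpha=0$. If $\Psi_\tau$ is the flow of $-\bU_0$ on $\overline\cO$, they are
\begin{equation}\label{rates}
\Lambda=\lim_{\tau\to\infty}\frac1\tau\log\|D\Psi_\tau\|_{L^\infty}\in[0,\infty),\qquad
\kappa=\frac1\nu\min_{\overline\cO}b_0>0 .
\end{equation}
The limit exists by subadditivity.

\section{Main Results}\label{results}

Eigenvalues are taken in the finite energy space of perturbations that do not change the mass,
\[
\mathcal H_\alpha=\{(p,\bu)\in L^2(\cO)\times L^2(\cO)^d:\ m(p)=0\}.
\]
The domain of $\cA_\alpha$ consists of the elements of $\mathcal H_\alpha$ for which
\begin{equation}\label{dom}
\bu\in H^1_0(\cO)^d,\qquad \bU\cdot\nabla p\in L^2(\cO),\qquad A\bu+\nabla p\in L^2(\cO)^d .
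\end{equation}
Our first spectral hypothesis is the usual one.
\begin{enumerate}
\item[(H.i)] For some $\omega_0>0$, the kernel of $i\omega_0-\cA_0$ is spanned by a vector $\varphi$ which is not in the range of $i\omega_0-\cA_0$. None of the numbers $ik\omega_0$, $k=0,2,3,\dots$, is an eigenvalue of $\cA_0$.
\end{enumerate}
We normalize $(\varphi,\varphi)=1$.

\begin{lemma}\label{eig}
Assume (H.i). There is a disc centered at $i\omega_0$ which, for all small $\alpha$, contains exactly one eigenvalue $\lambda(\alpha)$ of $\cA_\alpha$. The function $\lambda$ is continuous.
\end{lemma}

The second hypothesis is that this eigenvalue crosses the imaginary axis.
\begin{enumerate}
\item[(H.ii)] $\alpha\re\lambda(\alpha)>0$ for all small $\alpha\ne0$.
\end{enumerate}

To describe the solutions, let $Rp$ be the solution $\bw$ of $A\bw+\nabla p=0$ with $\bw|_{\partial\cO}=0$. For $0\le\beta\le1$ and $2\le q<\infty$ define, with the natural norms,
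\begin{align*}
X_{\beta,q}&=\{(p,\bu):\ p\in L^\infty(W^{\beta,q}),\ p_t\in L^q(W_*^{-1,q}),\ \bu-Rp\in\cW_q\},\\
Y_{\beta,q}&=L^q(W^{\beta,q})\times L^q(L^q),\qquad\qquad
Z=C(\T\times\overline\cO)\times C(\T;C^1(\overline\cO)).
\end{align*}
We shall see that $\bu_t$ and $A\bu+\nabla p$ belong to $L^q(L^q)$ when $(p,\bu)\in X_{\beta,q}$. For the nonlinear problem we choose
\begin{equation}\label{exponents}
0<\beta\le1,\qquad \beta\Lambda<\kappa,\qquad q>\max\{d/\beta,\ 2d+4\}.
\end{equation}
\emph{Such a choice is always possible}, and then $X_{\beta,q}\subset Z$. We say that $y=(p,\bu)\in X_{\beta,q}$ is a \emph{periodic solution with parameters $(\alpha,\omega)$} if
\[
\Pi(t)=P_\alpha+p(\omega t),\qquad \bv(t)=\bU_\alpha+\bu(\omega t)
\]
solve \eqref{ns} and have total mass $M_\alpha$. The continuity equation is meant in the sense of distributions, and the momentum equation as an identity in $L^q$.

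\begin{theorem}\label{main}
Assume (S.i), (S.ii), (H.i), (H.ii), and let $\beta,q$ satisfy \eqref{exponents}. There are $\eps_0>0$ and a compact, connected set $\mathcal C\subset[0,\eps_0]\times\R^2\times Z$ of points $(\eps,\alpha,\omega,y)$, with $y$ bounded in $X_{\beta,q}$, which has the following properties.
\begin{enumerate}
\item[(i)] Every $\eps\in[0,\eps_0]$ is the first coordinate of a point of $\mathcal C$.
\item[(ii)] If $(\eps,\alpha,\omega,y)\in\mathcal C$ and $\eps>0$, then $\eps y$ is a periodic solution with parameters $(\alpha,\omega)$. The corresponding solution of \eqref{ns} has least period $2\pi/\omega$.
\item[(iii)] The only point of $\mathcal C$ with $\eps=0$ is $(0,0,\omega_0,\re(e^{it}\varphi))$. Hence, as $\eps\to0$ in $\mathcal C$, we have $\alpha\to0$, $\omega\to\omega_0$ and, uniformly in space and time,
\[
(\Pi,\bv)=(P_\alpha,\bU_\alpha)+\eps\re(e^{i\omega t}\varphi)+o(\eps).
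\]
\end{enumerate}
\end{theorem}

When relaxation is faster than stretching we may take $\beta=1$. The solutions are then strong, and we also obtain uniqueness.

\begin{theorem}\label{uniq}
Assume (S.i), (S.ii), (H.i) and $\Lambda<\kappa$, and let $\beta=1$, $q>2d+4$. Then $\lambda'(0)$ exists. Suppose that $\re\lambda'(0)>0$. Then for each small $\eps\ge0$ the set $\mathcal C$ contains exactly one point $(\eps,\alpha(\eps),\omega(\eps),y(\eps))$, and this point is a Lipschitz function of $\eps$ with values in $\R^3\times L^\infty(L^q)\times L^q(W^{1,q})$. Moreover, there is $\delta_*>0$ such that every nonzero periodic solution $y$ with parameters $(\alpha,\omega)$ and
\[
\|y\|_{X_{1,q}}+|\alpha|+|\omega-\omega_0|<\delta_*
\]
is a time translate of some $\eps y(\eps)$, with $(\alpha,\omega)=(\alpha(\eps),\omega(\eps))$.
\end{theorem}

\begin{remark}
For parallel and circular flows, such as those of Couette and Poiseuille, $D\Psi_\tau$ grows at most linearly. Then $\Lambda=0$, and the condition $\Lambda<\kappa$ holds at all Mach and Reynolds numbers. For any flow, $\Lambda\le\|\nabla\bU_0\|_{L^\infty}$.
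\end{remark}

\begin{remark}
A model computation shows why Theorem \ref{main} is posed with rough pressures. Let $\bU=(-\Lambda x_1,\Lambda x_2)$, and let $g\in C_0^\infty(0,\infty)$ be nonnegative and not zero. The bounded solution of $\bU\cdot\nabla p+\kappa p=g(x_1)$ is $\int_0^\infty e^{-\kappa\tau}g(e^{\Lambda\tau}x_1)\,d\tau$. For small $x_1>0$ it is a positive multiple of $x_1^{\kappa/\Lambda}$.
\end{remark}

\begin{remark}
We do not claim uniqueness when $\Lambda\ge\kappa$, and we do not study the stability of the periodic solutions. As in the incompressible theory, (H.i) and (H.ii) are conditions on the linear problem that have to be checked for each flow.
\end{remark}

\section{Discussion of Main Results in Relation to the Literature}\label{review}

The earlier results on self-excited oscillations fall into three groups.
\begin{itemize}
\item \textbf{Incompressible Fluid}. The theorems of Iudovich \cite{iudovich}, Iooss \cite{iooss} and Joseph and Sattinger \cite{js}, and the abstract theorem of Crandall and Rabinowitz \cite{cr}, rest on parabolic smoothing, which the density does not have.

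\item \textbf{Compressible Fluid in One Dimension}. Texier and Zumbrun \cite{tz} proved Hopf bifurcation of viscous shock waves. They use Lagrangian coordinates, point out that their key estimate fails in Eulerian coordinates, and pose the extension to several dimensions as an open problem.

\item \textbf{Compressible Fluid in Several Dimensions}. Pogan, Yao and Zumbrun \cite{pyz} extended the Lagrangian method to thermoviscoelasticity. They explain that it fails for gas dynamics, because of the invariance under volume-preserving relabelings. For gases, steady bifurcations were obtained for heat convection \cite{npt} and for Taylor vortices \cite{kagei}. The result closest to ours is that of Kagei and Nishida \cite{kn}. A pair of eigenvalues does cross the axis for plane Poiseuille flow, and they construct the bifurcating traveling wave, which is steady in a moving frame.
\end{itemize}

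Theorem \ref{main} needs neither a special steady flow nor a symmetry, and it is proved in Eulerian coordinates, where the obstruction found in \cite{pyz} does not arise. It concerns bounded regions; shock waves in an infinite channel lack a spectral gap and are not covered. We also mention Renardy's center manifold theorem for quasilinear hyperbolic equations \cite{renardy}, which was applied to viscoelastic convection. Methods of that type trade derivatives for a contraction estimate. When $\Lambda\ge\kappa$, our estimates do not provide even one derivative of the pressure.

The treatment of the pressure by a transport equation with a general tangential field is taken from \cite{agw}, which builds on Beir\~ao da Veiga \cite{dv}. In stationary bifurcation problems, the nonlinear convective term was already kept in the principal part in \cite{npt,kn}. The relaxation of the pressure is the effective viscous flux mechanism of Hoff \cite{hoff} and Lions \cite{lions}, and the use of maximal regularity for $\bu-Rp$ is similar to \cite{dfp}. Lemma \ref{comp} is a form of Mikhlin's description of the Cosserat spectrum \cite{mikhlin}, and its proof adapts an argument of Crouzeix \cite{crouzeix}. The formula for the harmonic Bergman projection can be found in \cite{englis}. The role of Lyapunov exponents in the spectra of linearized fluid equations is familiar from Vishik \cite{vishik}, and topological proofs of Hopf bifurcation go back to Alexander and Yorke \cite{ay}. The principal new ingredient here is Lemma \ref{key}.

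\section{The Proof of Theorem \ref{main}}\label{proof}

Until Section \ref{fixed}, $(\beta,q)$ is any pair with $0\le\beta\le1$, $\beta\Lambda<\kappa$ and $2\le q<\infty$. We abbreviate $X=X_{\beta,q}$, $Y=Y_{\beta,q}$ and $\cE=L^q(W^{\beta,q})$. The unknown velocity in the convective term is frozen as a field $\bz\in C(\T;C^1(\overline\cO))$ that vanishes on $\partial\cO$. By \emph{small parameters} we mean that
\begin{equation}\label{small}
|\alpha|+|\omega-\omega_0|+\|\bz\|_{C(\T;C^1(\overline\cO))}\le\delta,
\end{equation}
where $\delta>0$ may depend on $(\beta,q)$ and is reduced finitely many times. All constants are uniform over small parameters.

\subsection{Preliminaries}

We use the following published results.

\smallskip\noindent\textbf{(F.i)} \emph{Elliptic and parabolic regularity} \cite{adn,dhp,ab}. For $1<q<\infty$, the operator $A$ is an isomorphism from $W^{1,q}_0$ onto $W^{-1,q}$ and from $W^{2,q}\cap W^{1,q}_0$ onto $L^q$, and smooth data give smooth solutions. The operator $r^{-1}A$ has maximal $L^q$ regularity and positive spectrum, so $\omega\partial_t+r^{-1}A$ is an isomorphism from $\cW_q$ onto $L^q(L^q)$. For $q>d+2$, the space $\cW_q$ embeds compactly in $C(\T;C^1(\overline\cO))$.

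\smallskip\noindent\textbf{(F.ii)} \emph{Poisson operators} \cite{bdm,grubb90,grubb}. Let $K$ be harmonic extension from $\partial\cO$, and $K^*$ its $L^2$ adjoint. For $0\le\beta\le1$ the maps
\[
K:B_q^{\beta-1/q}\to W^{\beta,q},\qquad K^*:W^{\beta,q}\to B_q^{\beta+1-1/q}
\]
are bounded. The operator $K$ is a Poisson operator with principal symbol-kernel $e^{-x_d|\zeta|}$, where $x_d$ is the inward normal variable and $\zeta$ is a boundary covector. If $e\in C^\infty(\overline\cO)$, and $\Psi$ is a diffeomorphism of $\overline\cO$ with boundary restriction $\psi$, then $K'=e\,\Psi^*K(\psi^*)^{-1}$ is also a Poisson operator. The product $K^*K'$ is a classical pseudodifferential operator of order $-1$ on $\partial\cO$. Its principal symbol is the integral over $x_d>0$ of the product of the two symbol-kernels. These operators form a bounded set when $(e,\Psi)$ ranges over a compact smooth family.

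\smallskip\noindent\textbf{(F.iii)} \emph{Operators on the boundary} \cite{grubb90}. A pseudodifferential operator of order $k$ maps $B^s_q$ to $B^{s-k}_q$, with norm bounded by finitely many symbol seminorms. In particular, we may fix a linear quantization $\Op$ of principal symbols of order zero, and an integer $N_0$, such that
\[
\|\Op(\mathfrak s)\|_{\mathcal L(B_q^{\beta-1/q})}\le C\|\mathfrak s\|_{C^{N_0}(S^*\partial\cO)},
\]
where $S^*\partial\cO$ is the unit cosphere bundle.

\smallskip\noindent\textbf{(F.iv)} \emph{Fixed points with a parameter} \cite{browder,solan}. Let $\mathcal B$ be a nonempty, compact, convex subset of a Banach space, and let $\mathcal F:[0,\eps_0]\times\mathcal B\to\mathcal B$ be continuous. Then the set $\{(\eps,x):\mathcal F(\eps,x)=x\}$ has a connected component that projects onto $[0,\eps_0]$.

\smallskip
We also use Ehrling's inequality: if $T$ is compact on a reflexive space and $J$ is bounded and injective, then $\|Tx\|\le\eta\|x\|+C_\eta\|Jx\|$ for every $\eta>0$.

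By (F.i) and interpolation, $R$ maps $W^{\beta,q}$ to $W^{1+\beta,q}$. Since $(Rp,\bF)=(p,\dv A^{-1}\bF)$, it also maps $W_*^{-1,q}$ to $L^q$. Hence the norm of $X$ controls $\bu$ in $L^q(W^{1+\beta,q})$, and $\bu_t$ and $A\bu+\nabla p$ in $L^q(L^q)$. By the Aubin-Lions-Simon lemma \cite{simon} and weak-$*$ compactness, closed balls of $X$ are compact in the norm
\[
|y|_*=\|p\|_{L^q(W_*^{-1,q})}+\|\bu\|_{L^q(L^q)} .
\]
Under \eqref{exponents} they are also compact in $Z$. Indeed, the pressures are then relatively compact in $C(\T;W^{\beta',q})$ for $d/q<\beta'<\beta$, and $\bu=Rp+(\bu-Rp)$.

By (F.ii), $K^*K$ has principal symbol $1/(2|\zeta|)$. It is elliptic, self-adjoint and injective, so it has an inverse of order one. Put
\[
\Gamma=(K^*K)^{-1}K^*,\qquad B=K\Gamma .
\]
Then $\Gamma:W^{\beta,q}\to B_q^{\beta-1/q}$ is bounded, $\Gamma K=I$, and $K^*(I-B)=0$. The operator $B$ is the orthogonal projection onto harmonic functions. It is bounded on $W^{\beta,q}$ and, by duality, on $W_*^{-1,q}$. The next lemma computes the compression produced by a given pressure.

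\begin{lemma}\label{comp}
With $\theta=\mu/(\nu(\mu+\nu))$, we have
\[
\dv Rp=\frac1\nu\,p-\theta Bp+S_1p,
\]
where $S_1$ is bounded from $L^q$ to $W^{1,q}$.
\end{lemma}

\begin{proof}
By density we may take $p\in C^\infty(\overline\cO)$. Let $h=Bp$, and solve $\Delta\phi=p-h$ with $\phi|_{\partial\cO}=0$. By Green's formula, the normal derivative of $\phi$ is $K^*(p-h)=0$. Thus $\nabla\phi$ vanishes on $\partial\cO$, so $R(p-h)=\nabla\phi/\nu$ and $\dv R(p-h)=(p-h)/\nu$.

Now let $\bw=Rh$. Taking the divergence of $A\bw+\nabla h=0$ shows that $\dv\bw$ is harmonic. So is $\chi=h-(\nu-\mu)\dv\bw$, and $\mu\Delta\bw=\nabla\chi$. The function $G=\mu\,\bw\cdot\nabla\fd-\frac12\fd\chi$ vanishes on $\partial\cO$ and satisfies
\[
\Delta G=2\mu\nabla\bw:\nabla^2\fd+\mu\,\bw\cdot\nabla\Delta\fd-\tfrac12\chi\Delta\fd .
\]
Hence $\|G\|_{W^{2,q}}\le C\|h\|_{L^q}$. On $\partial\cO$, where $\bw=0$, we have
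\[
2\nabla\fd\cdot\nabla G=2\mu\dv\bw-\chi=(\mu+\nu)\dv\bw-h .
\]
The right side is harmonic in $\cO$, so its $W^{1,q}$ norm is at most $C\|h\|_{L^q}$. Since $\theta=1/\nu-1/(\mu+\nu)$, the lemma follows with $S_1p=\dv\bw-h/(\mu+\nu)$.
\end{proof}

\subsection{The Pressure Equation}

In view of Lemma \ref{comp}, the term $b\dv\bu$ in \eqref{A} contains the damping $bp/\nu$. We therefore introduce
\begin{equation}\label{T}
\cT_\bz p=\omega p_t+b\,\bU\cdot\nabla(p/b)+\bz\cdot\nabla p+\frac b\nu\,p .
\end{equation}
Lemma \ref{transport} of the Appendix shows that, for small parameters and some $\gamma>0$,
\begin{equation}\label{Tinv}
(\cT_\bz^{-1}h)(t)=\int_0^\infty E_\bz(t,\tau)h(t-\omega\tau)\,d\tau,\qquad
\|E_\bz(t,\tau)\|_{\mathcal L(W^{\beta,q})}\le Ce^{-\gamma\tau}.
\end{equation}
For $\bz=0$ the operator $E_0(\tau)$ does not depend on $t$. With $\Psi_\tau$ now the flow of $-\bU_\alpha$, it satisfies
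\begin{equation}\label{E0}
E_0(\tau)(bg)=e_\tau\,\Psi_\tau^*g,\qquad
e_\tau=b\,\exp\Big(-\frac1\nu\int_0^\tau b\circ\Psi_\sigma\,d\sigma\Big).
\end{equation}
The wall term $\theta bBp$ works against the damping. We show that, up to lower order terms, it cannot overcome it.

\begin{lemma}\label{key}
Let the parameters be small and $0\le s\le1$. If $p,h\in\cE$ and $\cT_\bz p=s\theta bBp+h$, then
\[
\|p\|_{L^\infty(W^{\beta,q})}\le C\big(\|h\|_\cE+\|p\|_{L^q(W_*^{-1,q})}\big).
\]
\end{lemma}

\begin{proof}
Let $\cK_\bz=\theta B\cT_\bz^{-1}bB$. By \eqref{Tinv}, these operators are uniformly bounded on $\cE$. With $k(\tau)=\theta BE_0(\tau)bB$, $t_0=0$ and $t_j=\tau_1+\dots+\tau_j$, we have
\begin{equation}\label{Kn}
(\cK_0^ng)(t)=\int_{\R_+^n}k(\tau_1)\cdots k(\tau_n)\,g(t-\omega t_n)\,d\tau_1\cdots d\tau_n .
\end{equation}

\medskip\noindent\textbf{STEP 1}: \emph{The symbol of $k(\tau)$.}
Let $\psi_\tau$ be the restriction of $\Psi_\tau$ to $\partial\cO$. By (S.ii) it belongs to the isometry group of $\partial\cO$, which is a compact Lie group. Hence $\psi_\tau$ and its lift $\widehat\psi_\tau$ to $S^*\partial\cO$ are bounded in every $C^l$, uniformly in $\tau$ and $\alpha$. Let $\mathbf n$ be the inward unit normal. Define a positive function $J_\tau$ and a tangent field $a_\tau$ on $\partial\cO$ by
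\[
D\Psi_\tau(x)\,\mathbf n(x)=J_\tau(x)\,\mathbf n(\psi_\tau x)+D\psi_\tau(x)\,a_\tau(x).
\]
The flow preserves $r\,dx$, and $\psi_\tau$ preserves surface measure. Therefore
\begin{equation}\label{J}
J_\tau=\det D\Psi_\tau=\frac{r}{r\circ\psi_\tau}\quad\text{on }\partial\cO .
\end{equation}
The group law gives $a_{\tau+\sigma}=a_\tau+J_\tau\,(D\psi_\tau)^{-1}(a_\sigma\circ\psi_\tau)$. Using this in steps $\sigma\le1$, we obtain
\begin{equation}\label{shear}
\|J_\tau\|_{C^l}\le C_l,\qquad \|a_\tau\|_{C^l}\le C_l(1+\tau).
\end{equation}

The operator $\Psi_\tau^*K(\psi_\tau^*)^{-1}$ solves the Dirichlet problem for the pullback of $\Delta$ by $\Psi_\tau$. Its principal symbol-kernel at $(x,\zeta)$ is given by the decaying solution of the frozen problem with boundary value $e^{i\zeta\cdot x'}$. Since $D\psi_\tau$ is an isometry, that solution is
\[
\exp\big(i\zeta\cdot(x'+x_da_\tau)-|\zeta|J_\tau x_d\big).
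\]
By \eqref{E0} and (F.ii), it follows that $k(\tau)=KQ_\tau\psi_\tau^*\Gamma$, where $Q_\tau=\theta\,\Gamma e_\tau\Psi_\tau^*K(\psi_\tau^*)^{-1}$ has order zero and principal symbol
\begin{equation}\label{symbol}
\mathfrak s_\tau(x,\zeta)=\frac{2\theta\,e_\tau(x)}{1+J_\tau(x)-i\,a_\tau(x)\cdot\zeta},\qquad|\zeta|=1 .
\end{equation}

\medskip\noindent\textbf{STEP 2}: \emph{A high power of $\cK_0$.}
Since $\Gamma K=I$, the rules for products and changes of variables give
\begin{equation}\label{product}
k(\tau_1)\cdots k(\tau_n)=K\big(\Op(\mathfrak S)+Q'\big)\psi_{t_n}^*\Gamma,\qquad
\mathfrak S=\prod_{j=1}^n\mathfrak s_{\tau_j}\circ\widehat\psi_{t_{j-1}},
\end{equation}
with $Q'$ of order $-1$. In \eqref{size}--\eqref{total}, the constants do not depend on $n$.

Write $x^j=\psi_{t_j}x$. We have $2/(1+J)\le J^{-1/2}$, and by \eqref{J} the product of the numbers $J_{\tau_j}(x^{j-1})$ is $r(x^0)/r(x^n)$. After replacing the factor $b(x^0)$ by $b(x^n)$, we get
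\begin{equation}\label{size}
|\mathfrak S(x,\zeta)|\le Cw(x),\qquad
w(x)=\theta^n\prod_{j=1}^nb(x^j)\,\exp\Big(-\frac1\nu\int_0^{t_n}b(\psi_\sigma x)\,d\sigma\Big).
\end{equation}
The denominator in \eqref{symbol} has real part at least one. By \eqref{shear}, the derivatives of $\log\mathfrak s_\tau$ of order $l\ge1$ are bounded by $C_l(1+\tau)^l$. Those of $\log\mathfrak S$ are then bounded by $C_l(n+t_n)^l$, and so
\begin{equation}\label{deriv}
|\nabla^l\mathfrak S|\le C_l(n+t_n)^l\,w .
\end{equation}
Let $N=N_0+2d$. Sobolev's embedding $W^{N,1}\subset C^{N_0}$ on $S^*\partial\cO$ yields
\[
\|\mathfrak S\|_{C^{N_0}}\le C(n+t_n)^N\int_{\partial\cO}w(x)\,dx .
\]
We integrate this over $\R_+^n$. For fixed $x$, substitute
\[
\sigma_j=\frac1\nu\int_{t_{j-1}}^{t_j}b(\psi_\sigma x)\,d\sigma .
\]
This is a bijection of $\R_+^n$ whose Jacobian matrix is triangular, with diagonal entries $b(x^j)/\nu$. Also $t_n\le C\sum_j\sigma_j$. Therefore
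\begin{equation}\label{total}
\int_{\R_+^n}\|\mathfrak S\|_{C^{N_0}}\,d\tau
\le C(\theta\nu)^n\int_{\R_+^n}\Big(n+\sum_j\sigma_j\Big)^Ne^{-\sum_j\sigma_j}\,d\sigma
\le Cn^N\Big(\frac{\mu}{\mu+\nu}\Big)^n .
\end{equation}

The right side tends to zero. By (F.iii), we may fix $n$ so that the integral over $\R_+^n$ of the operator norm of $K\Op(\mathfrak S)\psi_{t_n}^*\Gamma$ is at most $1/12$. Since $\|k(\tau)\|\le Ce^{-\gamma\tau}$, we may then fix $T$ so that the part of \eqref{Kn} outside $[0,T]^n$ has norm at most $1/12$. On $[0,T]^n$, and for small $\alpha$, the remainders $Q'$ form a bounded set of operators of order $-1$. Their contribution to \eqref{Kn} is at most $C\|\Gamma g\|_{L^q(B_q^{\beta-1-1/q})}$. The map $\Gamma$ is compact from $W^{\beta,q}$ to $B_q^{\beta-1-1/q}$, so Ehrling's inequality gives
\begin{equation}\label{power}
\|\cK_0^ng\|_\cE\le\tfrac14\|g\|_\cE+C\|g\|_{L^q(W_*^{-1,q})} .
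\end{equation}

\medskip\noindent\textbf{STEP 3}: \emph{Dependence on $\bz$.}
A harmonic function $H$ satisfies $\|\fd\nabla H\|_{L^q}\le C\|H\|_{L^q}$, by the interior gradient estimate, and the same holds for its derivatives. Also $|\bz|\le C\delta\fd$, and $\fd\circ\Psi_\sigma$ is comparable to $\fd$ for $\sigma$ in a bounded interval $[0,T_1]$. From \eqref{E0} we conclude that
\[
\|\bz(t)\cdot\nabla E_0(\sigma)bBg\|_{W^{\beta,q}}\le C_{T_1}\delta\,\|g\|_{W^{\beta,q}},\qquad0\le\sigma\le T_1,
\]
first for $\beta=0$ and $\beta=1$, and then by interpolation. Thus no derivative is lost on harmonic data. The function $E_0(\sigma)bBg$ is smooth in $\cO$, and characteristics that start in $\cO$ remain there. Along them we have Duhamel's formula
\[
\big(E_\bz(t,\tau)-E_0(\tau)\big)bBg=-\int_0^\tau E_\bz(t,\tau-\sigma)\big[\bz(t-\omega(\tau-\sigma))\cdot\nabla E_0(\sigma)bBg\big]\,d\sigma .
\]
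We use it for $\tau\le T_1$, and \eqref{Tinv} for $\tau>T_1$, to get
\[
\|\cK_\bz-\cK_0\|_{\mathcal L(\cE)}\le C_{T_1}\delta+Ce^{-\gamma T_1}.
\]
Choosing $T_1$ large and then $\delta$ small, we arrange that $\|\cK_\bz^n-\cK_0^n\|_{\mathcal L(\cE)}\le1/4$.

\medskip\noindent\textbf{STEP 4}: \emph{Conclusion.}
Let $g=Bp$. Then $p=\cT_\bz^{-1}(s\theta bg+h)$, so $g=s\cK_\bz g+B\cT_\bz^{-1}h$. We iterate this identity $n$ times. By \eqref{power} and STEP 3,
\[
\|g\|_\cE\le\tfrac12\|g\|_\cE+C\|g\|_{L^q(W_*^{-1,q})}+C\|h\|_\cE .
\]
The lemma follows, because $B$ is bounded on $W_*^{-1,q}$ and $\cT_\bz^{-1}$ maps $\cE$ boundedly into $L^\infty(W^{\beta,q})$.
\end{proof}

\subsection{The Linear Periodic Problem}

The mass constraint depends on $\alpha$, and it is convenient to remove it. Let
\[
\hA_\alpha(p,\bu)=\cA_\alpha(p,\bu)-(b\,m(p),0),
\]
defined for all $(p,\bu)\in L^2\times L^2$ that satisfy \eqref{dom}. If $g$ is the first component of $\hA_\alpha(p,\bu)$, then $m(g)=-Mm(p)$; the integration by parts is justified in the Appendix. Hence $\hA_\alpha$ and $\cA_\alpha$ have the same eigenvectors and generalized eigenvectors at every $\lambda\ne-M$. For a small real number $\xi$, set
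\[
Ly=(\omega\partial_t+\xi-\hA_\alpha)y+(\bz\cdot\nabla p,0),\qquad
\mathcal D=\{y\in X:\ \cT_\bz p\in\cE\}.
\]
With the graph norm, $\mathcal D$ is a Banach space. It depends on the parameters, and it consists exactly of those $y\in X$ for which $Ly\in Y$. From now on, ``small parameters'' includes $|\xi|\le\delta$.

\begin{lemma}\label{fredholm}
For small parameters, $L:\mathcal D\to Y$ is Fredholm of index zero, and
\begin{equation}\label{apriori}
\|y\|_X\le C\big(\|Ly\|_Y+|y|_*\big),\qquad y\in\mathcal D .
\end{equation}
\end{lemma}

\begin{proof}
First let $\xi=0$. Put
\[
L^0y=\big(\cT_\bz p,\ \omega\bu_t+r^{-1}(A\bu+\nabla p)\big),\qquad L^s=(1-s)L^0+sL,\quad0\le s\le1,
\]
and write $\bu=Rp+\bu_1$. The operator $L^0$ is bijective. Indeed, to solve $L^0y=(g,\bF)$, we take $p=\cT_\bz^{-1}g$ and then solve $(\omega\partial_t+r^{-1}A)\bu_1=\bF-\omega Rp_t$ by (F.i).

Suppose that $L^sy=(g,\bF)$. By Lemma \ref{comp}, the first equation is
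\[
\cT_\bz p=s\theta bBp+h,\qquad h=g-s\big(bS_1p+b\dv\bu_1+\bu\cdot\nabla P+b\,m(p)\big).
\]
We apply \eqref{pt} to this equation, and (F.i) to the second equation written in terms of $\bu_1$. The result is
\begin{equation}\label{u1}
\|p_t\|_{L^q(W_*^{-1,q})}+\|\bu_1\|_{\cW_q}\le C\big(\|L^sy\|_Y+\|p\|_{L^q(L^q)}+\|\bu_1\|_{L^q(W^{1,q})}\big).
\end{equation}
Call a quantity \emph{negligible} if, for every $\eta>0$, it is bounded by $\eta\|y\|_X+C_\eta|y|_*$. By Ehrling's inequality, $\|\bu_1\|_{L^q(W^{1,q})}$ and $\|S_1p\|_{L^q(L^q)}$ are negligible, and so is $\|p\|_{L^q(L^q)}$ when $\beta>0$.

We claim that $\|h\|_\cE\le C\|L^sy\|_Y$ up to a negligible term. For $\beta=0$ this is immediate. For $\beta>0$ it follows from \eqref{u1} and
\[
\|h\|_\cE\le\|g\|_\cE+C\big(\|p\|_{L^q(L^q)}+\|\bu_1\|_{L^q(W^{2,q})}\big).
\]
Lemma \ref{key} now gives the same bound for $\|p\|_{L^\infty(W^{\beta,q})}$, and \eqref{u1} gives it for $\|y\|_X$. Taking $\eta$ small, we obtain \eqref{apriori} for every $L^s$.

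Since $\|\xi y\|_Y\le C|\xi|\|y\|_X$, the estimate persists for small $\xi$. Balls of $X$ are compact in $|\cdot|_*$, so all of these operators have closed range and finite dimensional kernel. The index is constant along a norm continuous path of such operators \cite[Chapter IV]{kato}, and it is zero at $L^0$.
\end{proof}

Assume (H.i) from here on. Let $L_0$ be the operator $L$ at $(\alpha,\omega,\xi,\bz)=(0,\omega_0,0,0)$. Fourier series in $t$ show that its kernel in $X_{0,2}$ is the real two dimensional space $\{\re(ce^{it}\varphi):c\in\C\}$. By Lemma \ref{fredholm}, two independent functionals on $Y_{0,2}$ annihilate its range. They remain independent on the dense subspace $Y_{\beta,q}$. By Lemma \ref{fredholm} again, the kernel in $X_{\beta,q}\subset X_{0,2}$ has dimension at least two. Therefore
\[
\re(ce^{it}\varphi)\in X_{\beta,q}\subset Y_{\beta,q}\quad\text{for all }c\in\C .
\]
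We may thus define $\mathfrak L:\mathcal D\times\C\to Y\times\C$ by
\[
\mathfrak L(y,c)=\big(Ly-\re(ce^{it}\varphi),\ \ell(y)\big),\qquad
\ell(y)=\frac1\pi\int_0^{2\pi}e^{-it}(y(t),\varphi)\,dt .
\]

\begin{lemma}\label{border}
For small parameters, $\mathfrak L$ is bijective and
\begin{equation}\label{C0}
\|y\|_X+|c|\le C_0\|\mathfrak L(y,c)\|_{Y\times\C}.
\end{equation}
If the parameters converge, and the data converge weakly in $Y\times\C$, then the solutions $y$ converge in $|\cdot|_*$ and the numbers $c$ converge. The limits solve the limiting problem.
\end{lemma}

\begin{proof}
The operator $\mathfrak L$ has index zero. It is injective at $(0,\omega_0,0,0)$. To see this, let $\mathfrak L(y,c)=0$. The first Fourier coefficient $y_1$ satisfies $(i\omega_0-\hA_0)y_1=c\varphi/2$, so $c=0$ and $y_1\in\C\varphi$. Then $\ell(y)=0$ gives $y_1=0$. The coefficients with $|k|\ne1$ vanish by (H.i).

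Suppose that \eqref{C0} fails along parameters tending to $(0,\omega_0,0,0)$. Then there are $(y_j,c_j)$ with $\|y_j\|_X+|c_j|=1$ whose images tend to zero. Along a subsequence, $c_j$ converges, and $y_j$ converges in $|\cdot|_*$ and weakly in $L^q$ to an element of $X$. We can pass to the limit in the sense of distributions, since $\bz\cdot\nabla p=\dv(p\bz)-p\dv\bz$. The limit lies in the kernel, so it is zero. Then \eqref{apriori} gives $\|y_j\|_X\to0$, a contradiction.

This proves \eqref{C0}, and bijectivity follows from the index. The last assertion follows from the same passage to the limit and the uniqueness of solutions.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eig}]
Take $(\beta,q)=(0,2)$ and $\bz=0$, and put $\lambda=\xi+i\omega$. Then $L$ preserves each time harmonic. On functions $\re(e^{it}\chi)$, the operator $\mathfrak L$ acts as
\[
(\chi,c)\mapsto\big((\lambda-\hA_\alpha)\chi-c\varphi,\ (\chi,\varphi)\big),
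\]
and so this complex linear map is invertible. Let $(\chi(\alpha,\lambda),c(\alpha,\lambda))$ be the preimage of $(0,1)$. The function $c$ is holomorphic in $\lambda$, because the map is affine in $\lambda$. It is jointly continuous by Lemma \ref{border}.

By injectivity, no eigenvector for $\lambda$ is orthogonal to $\varphi$. Hence $\lambda$ is an eigenvalue if and only if $c(\alpha,\lambda)=0$. At $\alpha=0$ we have $\chi=\varphi$ and $c(0,\lambda)=\lambda-i\omega_0$. By Rouch\'e's theorem, for small $\alpha$ the function $c(\alpha,\cdot)$ has exactly one zero $\lambda(\alpha)$ in a fixed disc, and this zero is simple and continuous in $\alpha$.
\end{proof}

By Cauchy's formula we may write, on a smaller closed disc,
\begin{equation}\label{factor}
c(\alpha,\lambda)=(\lambda-\lambda(\alpha))\,c_1(\alpha,\lambda),
\end{equation}
with $c_1$ continuous and nowhere zero. Since $X_{\beta,q}\subset X_{0,2}$, uniqueness shows that near $(0,i\omega_0)$ the functions $\chi$ and $c$ are the same for every pair $(\beta,q)$.

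\subsection{The Fixed Point Argument}\label{fixed}

Now let $(\beta,q)$ satisfy \eqref{exponents}, and let $\xi=0$.

\medskip\noindent\textbf{STEP 1}: \emph{Reformulation.}
Let $\rho=\varrho(P+p)$ and $\mathsf m(t)=\int_\cO(\rho-r)\,dx$. We replace the continuity equation and the mass constraint by
\begin{equation}\label{modified}
\Pi_t+\bv\cdot\nabla\Pi+\mathsf b(\Pi)(\dv\bv+\mathsf m)=0 .
\end{equation}
This does not change the periodic solutions that are small in $Z$. Indeed, $\Pi$ is continuous, and $\bv$ is tangential and $C^1$ in $x$, so \eqref{modified} is an ordinary differential equation along characteristics. It is therefore equivalent to $\rho_t+\dv(\rho\bv)=-\mathsf m\rho$. Integration gives $\mathsf m'=-\mathsf m(M+\mathsf m)$, and the only periodic solution with $|\mathsf m|<M$ is zero.

After rescaling time, and using $b\,\bU\cdot\nabla(p/b)=\bU\cdot\nabla p+\mathsf b'(P)p\dv\bU$, the problem becomes
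\begin{equation}\label{nonlin}
L_{\alpha,\omega,\bu}\,y=\mathcal N(\alpha,\omega,y).
\end{equation}
Here the subscript indicates that $\bz=\bu$, and $\mathcal N=(\mathcal N_1,\mathcal N_2)$ is given by
\begin{align*}
\mathcal N_1&=-\big(\mathsf b(P+p)-b-\mathsf b'(P)p\big)\dv\bU-\big(\mathsf b(P+p)-b\big)(\dv\bu+\mathsf m)-b\big(\mathsf m-m(p)\big),\\
r\mathcal N_2&=-(\rho-r)(\omega\bu_t+\bU\cdot\nabla\bu+\bu\cdot\nabla\bU)-\rho\,\bu\cdot\nabla\bu-(\rho-r-rp/b)(\bU\cdot\nabla\bU-\bff).
\end{align*}
No derivative of $p$ appears in $\mathcal N$. Since $\beta q>d$ and $\beta\le1$, the space $W^{\beta,q}$ is an algebra of continuous functions on which smooth functions operate. Taylor's formula gives
\begin{equation}\label{quad}
\|\mathcal N(\alpha,\omega,y)\|_Y\le C\|y\|_X^2\quad\text{for small }\|y\|_X .
\end{equation}

\medskip\noindent\textbf{STEP 2}: \emph{A continuous map on a compact set.}
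Fix $\delta_1>0$ so small that Lemma \ref{border} and \eqref{factor} apply whenever $|\alpha|$, $|\lambda-i\omega_0|$ and $\|\bz\|$ are at most $\delta_1$. Then fix $\alpha_1\le\delta_1$ so that (H.ii) and $|\lambda(\alpha)-i\omega_0|<\delta_1$ hold for $0<|\alpha|\le\alpha_1$. The set
\[
\mathcal B=[-\alpha_1,\alpha_1]\times[\omega_0-\delta_1,\omega_0+\delta_1]\times\{y:\|y\|_X\le2C_0\}
\]
is compact and convex in $\R^2\times Z$. For $(\alpha,\omega,y)\in\mathcal B$ and $0\le\eps\le\eps_0$, define $(\widetilde y,\widetilde c)$ by
\begin{equation}\label{iter}
\mathfrak L_{\alpha,\omega,\eps\bu}(\widetilde y,\widetilde c)=\big(\eps^{-1}\mathcal N(\alpha,\omega,\eps y),\ 1\big),
\end{equation}
where the first entry on the right is zero for $\eps=0$. If $\eps_0$ is small, then \eqref{C0} and \eqref{quad} give $\|\widetilde y\|_X\le C_0(1+C\eps)\le2C_0$.

The pair $(\widetilde y,\widetilde c)\in Z\times\C$ depends continuously on $(\eps,\alpha,\omega,y)$. To see this, take a convergent sequence in $[0,\eps_0]\times\mathcal B$. Then $p$, $\bu$ and $\nabla\bu$ converge uniformly, while $\bu_t$ converges weakly in $L^q$. The right sides of \eqref{iter} are bounded in $Y\times\C$ and affine in $\bu_t$, so they converge weakly; if $\eps\to0$, this follows from \eqref{quad}. Lemma \ref{border} now applies, and convergence in $|\cdot|_*$ implies convergence in $Z$ on balls of $X$.

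\medskip\noindent\textbf{STEP 3}: \emph{Choice of $\alpha$ and $\omega$.}
Let $\mathcal G=\widetilde c/c_1(\alpha,i\omega)$. At $\eps=0$, \eqref{factor} gives $\mathcal G=i\omega-\lambda(\alpha)$. Hence, at $\eps=0$,
\begin{equation}\label{signs}
\pm\re\mathcal G<0\ \text{ if }\alpha=\pm\alpha_1,\qquad
\pm\im\mathcal G>0\ \text{ if }\omega=\omega_0\pm\delta_1 .
\end{equation}
By uniform continuity, \eqref{signs} holds for all $\eps\le\eps_0$ after $\eps_0$ is reduced. Define $\mathcal F:[0,\eps_0]\times\mathcal B\to\mathcal B$ by
\[
\mathcal F(\eps,\alpha,\omega,y)=\big([\alpha+\re\mathcal G],\ [\omega-\im\mathcal G],\ \widetilde y\big),
\]
where each bracket denotes the nearest point of the corresponding interval. By (F.iv), the fixed point set has a compact, connected component $\mathcal C$ that projects onto $[0,\eps_0]$. This is assertion (i).

By \eqref{signs}, at a fixed point both $\alpha$ and $\omega$ lie in the interior of their intervals. Hence $\mathcal G=0$, that is, $\widetilde c=0$. If $\eps>0$, then \eqref{iter} says that $\eps y$ solves \eqref{nonlin}. Also $\ell(y)=1$, so the first harmonic of $y$ is not zero and its least period is $2\pi$. This proves (ii).

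If $\eps=0$, then $\lambda(\alpha)=i\omega$. By (H.ii), $\alpha=0$ and $\omega=\omega_0$, and \eqref{iter} gives $y=\re(e^{it}\varphi)$. The rest of (iii) follows from the compactness of $\mathcal C$. Theorem \ref{main} is proved. \qed

\section{Uniqueness of the Branch}\label{unique}

We now prove Theorem \ref{uniq}. Since $\Lambda<\kappa$, Lemma \ref{border} holds both for $(1,q)$ and for $(0,q)$. We bound solutions with the first pair and their differences with the second. For $G\in Y_{0,q}$, let $\mathfrak c(G)$ be the second component of $\mathfrak L^{-1}(G,0)$. Thus
\begin{equation}\label{annih}
\mathfrak c(Ly)=0\quad\text{whenever }y\in\mathcal D\text{ and }\ell(y)=0 .
\end{equation}
Let $\mathfrak c_0$ be this functional at $(0,\omega_0,0,0)$, and put $\varphi^*(\chi)=-\mathfrak c_0(\re(e^{it}\chi))$. Then $\varphi^*$ is a bounded complex linear functional on $L^q\times L^q$, with $\varphi^*(\varphi)=1$.

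\medskip\noindent\textbf{STEP 1}: \emph{The derivative of the eigenvalue.}
The operators $\hA_\alpha$ form a smooth family from $W^{1,q}\times W^{2,q}$ to $L^q\times L^q$. By Lemma \ref{border}, the eigenvectors $\varphi_\alpha=\chi(\alpha,\lambda(\alpha))$ converge to $\varphi$ weakly in $W^{1,q}\times W^{2,q}$. Applying \eqref{annih} to $L_0$ and $\re(e^{it}(\varphi_\alpha-\varphi))$, we get
\[
(\lambda(\alpha)-i\omega_0)\,\varphi^*(\varphi_\alpha)=\varphi^*\big((\hA_\alpha-\hA_0)\varphi_\alpha\big).
\]
Dividing by $\alpha$ shows that $\lambda'(0)=\varphi^*(\hA_0'\varphi)$, where $\hA_0'$ is the derivative of the family. If $\re\lambda'(0)>0$, then (H.ii) holds and Theorem \ref{main} applies.

\medskip\noindent\textbf{STEP 2}: \emph{An estimate in weaker norms.}
Put
\begin{align*}
|y|_\flat&=\|p\|_{L^\infty(L^q)}+\|\bu\|_{L^q(W^{1,q})}+\|\bu_t\|_{L^{q/2}(L^{q/2})},\\
\|(g,\bF)\|_\flat&=\|g\|_{L^q(L^q)}+\|\bF\|_{L^{q/2}(L^{q/2})} .
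\end{align*}
We claim that, for $G=(g,\bF)\in Y_{0,q}$ and $(y,c)=\mathfrak L^{-1}(G,0)$,
\begin{equation}\label{flat}
|y|_\flat+|c|\le C\|G\|_\flat .
\end{equation}
Solve $(\omega\partial_t+r^{-1}A)\bw=\bF$ in $\cW_q$. Since $q/2>d+2$, (F.i) bounds $\bw$ in $\cW_{q/2}$ and in $C(\T;C^1(\overline\cO))$ by $C\|G\|_\flat$. The image of $(y-(0,\bw),c)$ under $\mathfrak L$ involves only $g$, $\bw$ and $\nabla\bw$. Its norm in $Y_{0,q}\times\C$ is thus at most $C\|G\|_\flat$, and \eqref{flat} follows from \eqref{C0}.

\medskip\noindent\textbf{STEP 3}: \emph{The difference of two solutions.}
For $j=1,2$, let $\eps_jy_j$ be a periodic solution with parameters $(\alpha^{(j)},\omega^{(j)})$, where
\begin{equation}\label{class}
\ell(y_j)=1,\qquad\|y_j\|_{X_{1,q}}\le2C_0,\qquad\eps_j>0,\qquad\eps_j+|\alpha^{(j)}|+|\omega^{(j)}-\omega_0|\le\delta_2 .
\end{equation}
By the equations, $\partial_ty_j$ is bounded in $Y_{0,q}$. By Lemma \ref{border}, $y_j$ tends to $\re(e^{it}\varphi)$ as $\delta_2\to0$, weakly in $L^q(W^{1,q}\times W^{2,q})$, and the time derivatives converge weakly in $Y_{0,q}$. Let a dot denote the first quantity minus the second, and let $D=|\dot y|_\flat+|\dot\alpha|+|\dot\omega|$. With $L$ taken at $(\alpha^{(1)},\omega^{(1)},\eps_1\bu_1)$, where $y_j=(p_j,\bu_j)$, subtraction gives
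\begin{equation}\label{diff}
L\dot y=G-\dot\omega\,\partial_ty_2+(\hA_{\alpha^{(1)}}-\hA_{\alpha^{(2)}})y_2,\qquad\ell(\dot y)=0 .
\end{equation}
Here
\[
G=\eps_1^{-1}\mathcal N(\alpha^{(1)},\omega^{(1)},\eps_1y_1)-\eps_2^{-1}\mathcal N(\alpha^{(2)},\omega^{(2)},\eps_2y_2)-\big((\eps_1\bu_1-\eps_2\bu_2)\cdot\nabla p_2,\,0\big).
\]
By Taylor's formula, $\eps^{-1}\mathcal N(\alpha,\omega,\eps y)$ is $\eps$ times a quadratic expression in $y$ whose coefficients depend smoothly on $(\alpha,\omega,\eps p)$. The functions $p_j$, $\bu_j$ and $\nabla\bu_j$ are bounded. The only products in $G$ without a bounded factor are estimated by
\[
\|\dot p\,\partial_t\bu_j\|_{L^{q/2}(L^{q/2})}\le C\|\dot p\|_{L^q(L^q)},\qquad
\|\dot\bu\cdot\nabla p_2\|_{L^q(L^q)}\le C\|\dot\bu\|_{L^q(L^\infty)} .
\]
Consequently
\begin{equation}\label{G}
\|G\|_\flat\le C|\dot\eps|+C\delta_2D .
\end{equation}

We apply $\mathfrak c$ to \eqref{diff}. By \eqref{annih}, STEP 1 and the continuity statement of Lemma \ref{border},
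\[
0=\mathfrak c(G)+\dot\omega\,(i+o(1))-\dot\alpha\,(\lambda'(0)+o(1)),
\]
where $o(1)\to0$ as $\delta_2\to0$, uniformly over \eqref{class}. The numbers $i$ and $\lambda'(0)$ are linearly independent over $\R$. For small $\delta_2$, \eqref{flat} therefore gives $|\dot\alpha|+|\dot\omega|\le C\|G\|_\flat$. Using \eqref{flat} in \eqref{diff}, we get $D\le C\|G\|_\flat$. By \eqref{G}, after reducing $\delta_2$,
\begin{equation}\label{lip}
D\le C|\eps_1-\eps_2| .
\end{equation}

\medskip\noindent\textbf{STEP 4}: \emph{Conclusion.}
By Theorem \ref{main}(iii), the points of $\mathcal C$ with small $\eps>0$ satisfy \eqref{class}. By \eqref{lip} they form a Lipschitz graph over $\eps$, which extends to $\eps=0$.

Finally, let $y$ be a nonzero periodic solution as in the theorem. From \eqref{nonlin}, \eqref{C0} and \eqref{quad},
\[
\|y\|_{X_{1,q}}\le C_0|\ell(y)|+C\|y\|_{X_{1,q}}^2 .
\]
If $\delta_*$ is small, this gives $\|y\|_{X_{1,q}}\le2C_0|\ell(y)|$, and in particular $\ell(y)\ne0$. A translation in time makes $\eps=\ell(y)$ real and positive, and $\eps\le C\delta_*$. Then $y/\eps$ satisfies \eqref{class}, and \eqref{lip} identifies it, and its parameters, with the point of $\mathcal C$ over $\eps$. Theorem \ref{uniq} is proved. \qed

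\section{Appendix}

The following lemma is the periodic counterpart of the stationary transport theorem in the Appendix of \cite{agw}. The condition $\beta\Lambda<\kappa$ takes the place of the large parameter used there.

\begin{lemma}\label{transport}
Let $0\le\beta\le1$, $\beta\Lambda<\kappa$ and $2\le q<\infty$. There are $\delta,\gamma,C>0$ such that, under \eqref{small}, the following holds for every $h\in L^q(W^{\beta,q})$. The equation $\cT_\bz p=h$ has exactly one distributional solution in $L^q(\T\times\cO)$. It is given by \eqref{Tinv}, belongs to $L^\infty(W^{\beta,q})$, and satisfies
\begin{equation}\label{pt}
\|p_t\|_{L^q(W_*^{-1,q})}\le C\big(\|p\|_{L^q(L^q)}+\|h\|_{L^q(L^q)}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathbf V=\bU_\alpha+\bz$ and $a=b/\nu+\bz\cdot\nabla\log b$. Then $a\ge\kappa-C\delta$ and
\[
\cT_\bz p=b\,(\omega\partial_t+\mathbf V\cdot\nabla+a)(p/b).
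\]
For fixed $t$, let $\Phi_\tau$ solve $\partial_\tau\Phi_\tau=-\mathbf V(t-\omega\tau,\Phi_\tau)$ with $\Phi_0=\mathrm{id}$. Since $\mathbf V$ is tangential, $\Phi_\tau$ is a $C^1$ diffeomorphism of $\overline\cO$. Define
\[
E_\bz(t,\tau)g=b\,\exp\Big(-\int_0^\tau a(t-\omega\sigma,\Phi_\sigma)\,d\sigma\Big)\,(g/b)\circ\Phi_\tau .
\]

Because $\dv(r\bU)=0$, we have $\dv\mathbf V=-\mathbf V\cdot\nabla\log r+O(\delta)$. The first term is a derivative along characteristics. Liouville's formula therefore gives $(\det D\Phi_\tau)^{\pm1}\le Ce^{C\delta\tau}$, and so
\[
\|E_\bz(t,\tau)\|_{\mathcal L(L^q)}\le Ce^{(C\delta-\kappa)\tau}.
\]
Next choose $\Lambda'>\Lambda$ with $\beta\Lambda'<\kappa$. By \eqref{rates}, there is $T_0$ such that the flow of $-\bU_0$ at time $T_0$ has derivative bounded by a number smaller than $e^{\Lambda'T_0}$. By Gronwall's inequality, the same is true of $\Phi_{T_0}$, for every $t$, if $\delta$ is small. Composition gives $\|D\Phi_\tau\|_{L^\infty}\le Ce^{\Lambda'\tau}$ for all $\tau\ge0$. Differentiating the formula for $E_\bz$, we find
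\[
\|E_\bz(t,\tau)\|_{\mathcal L(W^{1,q})}\le Ce^{(\Lambda'+C\delta-\kappa)\tau}.
\]
Interpolation yields the bound in \eqref{Tinv}, with $\gamma=(\kappa-\beta\Lambda')/2$ and $\delta$ small. The integral in \eqref{Tinv} thus defines an element of $L^\infty(W^{\beta,q})$.

In the $C^1$ coordinates given by the flow, $\cT_\bz p=h$ is an ordinary differential equation in time for almost every particle. This shows that \eqref{Tinv} is a solution. It also shows that any $L^q$ solution with $h=0$ satisfies $p(t)=E_\bz(t,\tau)p(t-\omega\tau)$. Letting $\tau\to\infty$ gives $p=0$.

It remains to allow test functions $\phi$ that do not vanish on $\partial\cO$. Let $\vartheta$ be smooth, equal to zero near $0$ and to one on $[1,\infty)$, and test with $\phi\,\vartheta(\fd/\eta)$. Since $\mathbf V$ is tangential and Lipschitz, $|\mathbf V\cdot\nabla\fd|\le C\fd$. Hence $\mathbf V\cdot\nabla\vartheta(\fd/\eta)$ is bounded and supported in $\{\fd\le\eta\}$, and its contribution tends to zero with $\eta$. Thus $\mathbf V\cdot\nabla p$ acts in the equation as the functional $\phi\mapsto-\int_\cO p\dv(\phi\mathbf V)\,dx$ on $W^{1,q'}$, which proves \eqref{pt}. The same cutoff shows that $\int_\cO r\bU\cdot\nabla(p/b)\,dx=0$ whenever $p$ and $\bU\cdot\nabla p$ belong to $L^2$.
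\end{proof}

\end{document}
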